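\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ext}{Ext}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\st}[1]{#1/{\sim}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}

\begin{document}

\title{A direct proof of the injective recollement theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gillespie's theorem that three compatible injective cotorsion pairs in a weakly idempotent complete exact category yield a recollement and two Quillen equivalences. The four adjunctions are computed directly on maps modulo injectives, with no Bousfield localization, derived functors, or gluing of localization sequences. Both Quillen equivalences come from inspecting the kernel of one fibration.
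\end{abstract}

\maketitle

\section{introduction}

This paper concerns the main theorem of~\cite{G-exact}, where Gillespie carried a method of Becker~\cite{becker} and his own work in~\cite{G-gorenstein} over to exact categories. The theorem starts from three injective cotorsion pairs $\M_i=(\W_i,\F_i)$ with $\F_3\subseteq\F_1$ and $\W_3\cap\F_1=\F_2$. It concludes that the sequence
\[
\st{\F_2}\xrightarrow{\ I\ }\st{\F_1}\xrightarrow{\ Q\ }\A/\W_3
\]
is a recollement with explicit adjoints, and that Becker's localized model structures $\M_1/\M_2$ and $\M_1/\M_3$ are Quillen equivalent to $\M_3$ and $\M_2$. Our purpose is to prove all of this by a shorter route.

The route is visible in the classical example, which also motivates~\cite{G-exact}. Let $R$ be a ring and $Q\colon K(R)\to\D(R)$ the quotient functor. Maps $L\to X$ in $\D(R)$ are homotopy classes of maps from $L$ to a K-injective resolution $X'$ of $X$. This gives the right adjoint of $Q$. The cone of $X\to X'$ is exact, so if $L$ is K-projective we may replace $X'$ by $X$ again. This gives the left adjoint. The same two steps work in general, with $\F_1$ in place of all complexes, $\F_2$ in place of the exact ones, $\F_3$ in place of the K-injectives, and $\W_2\cap\F_1$ in place of the K-projectives.

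The earlier proofs build two halves of the recollement and then glue them. In~\cite[Theorem~3.4]{G-exact}, two applications of \cite[Corollary~1.4.5]{becker} give a colocalization sequence and a localization sequence among the homotopy categories of five model structures. Their ends are matched by the Quillen equivalences, and the derived functors are then computed and compared with $Q$. The generalization to hereditary abelian model structures in~\cite{G-mock} has the same plan. Hu and Zhou~\cite{hu-zhou}, extending work of Chen, Liu and Yang~\cite{CLY}, avoid model structures, but also construct two sequences and compare their ends. Their theorem assumes enough projectives as well as injectives, gives a recollement of additive quotient categories, and does not involve $\A/\W_3$ or the Quillen equivalences.

Here there is one sequence throughout, and the gluing is replaced by the square~\eqref{eq-square} below. The recollement needs no theorem about model categories. The Quillen equivalences become an independent statement, proved in a single argument. It is this arrangement that we offer as new. The three preparatory facts in Section~\ref{subsec-one pair} are known, and we prove them from the definitions so that no result of~\cite{G-exact} or~\cite{becker} is assumed.

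The idea behind~\eqref{eq-square} is Verdier's: a quotient functor does not change the maps out of an object left orthogonal to its kernel; see~\cite[Section~4]{krause-localization}. We also note that the passage between cotorsion pairs and torsion pairs in stable categories is studied in~\cite{beligiannis-reiten}, \cite{saorin-stovicek} and~\cite[Section~4]{G-gorenstein}.

\section{preliminaries: cotorsion pairs, recollements and model structures}\label{sec-preliminaries}

Unless we say otherwise, $\A$ is a weakly idempotent complete (WIC) exact category with enough injectives. Admissible monomorphisms and epimorphisms are written $\mono$ and $\epi$, and our reference for their elementary properties is~\cite{buhler}. We write $f\sim g$ when $g-f$ factors through an injective, and $[A,B]$ for the group of maps $A\to B$ modulo $\sim$. For a class of objects $\mathcal{X}$, these groups are the morphisms of a category $\st{\mathcal{X}}$.

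\subsection{Injective cotorsion pairs}

A \emph{cotorsion pair} $(\W,\F)$ consists of two classes, each the $\Ext^1$-orthogonal of the other, with $\Ext^1(\W,\F)=0$. Both classes are closed under extensions and retracts. The pair is \emph{complete} if each object $A$ fits into short exact sequences
\[
A\overset{e}{\mono}EA\epi W,\qquad F\mono CA\overset{c}{\epi}A
\]
with $EA,F\in\F$ and $CA,W\in\W$. By the vanishing of $\Ext^1$, a map $A\to B$ extends to a map $EA\to EB$ and lifts to a map $CA\to CB$. Whenever $E$ or $C$ names a functor, this is its action on maps. For a pair $\M_i$ we write $E_i$ and $C_i$; these are $\mathrm{E}(\M_i)$ and $\mathrm{C}(\M_i)$ in~\cite{G-exact}.

A class is \emph{thick} if it is closed under retracts and has the two out of three property for short exact sequences.

\begin{definition}\label{def-injective pair}
A complete cotorsion pair $\M=(\W,\F)$ is \emph{injective} if $\W$ is thick and $\W\cap\F$ is the class of injectives. A \emph{weak equivalence} of $\M$ is an admissible monomorphism with cokernel in $\W$, followed by an admissible epimorphism with injective kernel. We let $\gamma\colon\A\to\A/\W$ denote the localization at the weak equivalences.
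\end{definition}

\subsection{Recollements}

We use the definition of~\cite{krause-stable} and~\cite{G-gorenstein}. A sequence $\T'\xrightarrow{I}\T\xrightarrow{Q}\T''$ of exact functors of triangulated categories is a \emph{recollement} if $I$ is fully faithful and has both adjoints, $Q$ has fully faithful left and right adjoints, and the kernel of $Q$ is the essential image of $I$.

We need two textbook facts. First, the stable category of a Frobenius category is triangulated, with the cosyzygy as suspension $\Sigma$, and its exact triangles are up to isomorphism those induced by short exact sequences~\cite[Section~I.2]{happel}. Second, a left or right adjoint of an exact functor is exact~\cite[Lemma~5.3.6]{neeman}.

\subsection{The model structures in the statement}\label{subsec-models}

This subsection matters only for the Quillen equivalences. Suppose $\V$ is thick and $(\mathcal{Q}\cap\V,\mathcal{R})$ and $(\mathcal{Q},\V\cap\mathcal{R})$ are complete cotorsion pairs. Hovey's correspondence~\cite{hovey}, in the form of~\cite[Corollary~3.4]{G-model}, gives a model structure on $\A$. Its cofibrations (resp.\ trivial cofibrations) are the admissible monomorphisms with cokernel in $\mathcal{Q}$ (resp.\ $\mathcal{Q}\cap\V$). Its fibrations (resp.\ trivial fibrations) are the admissible epimorphisms with kernel in $\mathcal{R}$ (resp.\ $\V\cap\mathcal{R}$).

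An injective cotorsion pair $\M_k=(\W_k,\F_k)$ thus gives the model structure in the first row below, whose weak equivalences are those of Definition~\ref{def-injective pair}. For injective cotorsion pairs with $\F_k\subseteq\F_1$, the second row defines Becker's \emph{right localization}.
\[
\begin{array}{c|cccc}
&\text{cofibrant}&\text{trivially cofibrant}&\text{fibrant}&\text{trivially fibrant}\\ \hline
\M_k&\A&\W_k&\F_k&\text{injectives}\\
\M_1/\M_k&\W_k&\W_1&\F_1&\F_k
\end{array}
\]
The statement of the theorem presupposes that $\M_1/\M_k$ exists. For completeness we verify this in the last Remark of the paper.

Recall that the identity functor from a model structure $\mathcal{N}$ to another $\mathcal{N}'$ is \emph{left Quillen} if it preserves cofibrations and trivial cofibrations. It is then a \emph{Quillen equivalence} if the two notions of weak equivalence agree on maps from $\mathcal{N}$-cofibrant to $\mathcal{N}'$-fibrant objects~\cite[Definition~1.3.12]{hovey-book}.

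\section{Recollements without gluing}

\subsection{The localization at one cotorsion pair}\label{subsec-one pair}

Fix an injective cotorsion pair $(\W,\F)$. We begin with two standard lemmas; for the second, compare~\cite[Lemma~5.8]{hovey}.

\begin{lemma}\label{lemma-frobenius}
We have $[W,F]=0$ for $W\in\W$ and $F\in\F$. The class $\F$ is closed under cokernels of admissible monomorphisms, and it is a Frobenius category whose projective-injective objects are the injectives of $\A$.
\end{lemma}

\begin{proof}
For $F\in\F$, the object $CF$ lies in $\W\cap\F$ and so is injective. Every map $W\to F$ lifts to $CF$, whence $[W,F]=0$.

Let $F\mono F'\epi Z$ be exact with $F,F'\in\F$. We must split any extension $Z\mono B\epi W$ with $W\in\W$. The kernel $W'$ of $CB\epi B\epi W$ is in $\W$ by thickness, and our extension is the pushout of $W'\mono CB\epi W$ along the induced map $g\colon W'\to Z$. Since $\Ext^1(W',F)=0=\Ext^1(W,F')$, the map $g$ lifts to $F'$ and the lift extends to $CB$. So $g$ extends to $CB$ and the pushout splits.

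The injectives of $\A$ lie in $\W\cap\F$, so they are projective and injective in $\F$. We have seen that each $F\in\F$ admits $CF\epi F$ and $F\mono J$, admissible in $\F$, with $CF$ and $J$ injective in $\A$. If $F$ is projective or injective in $\F$, one of these splits and $F$ is injective in $\A$.
\end{proof}

\begin{lemma}\label{lemma-epi}
An admissible epimorphism $p\colon B\epi Y$ is a weak equivalence if and only if its kernel $K$ is in $\W$.
\end{lemma}

\begin{proof}
Choose $j\colon B\mono J$ with $J$ injective. The pushout of $p$ and $j$ is $J/K$, so $\binom{p}{j}\colon B\to Y\oplus J$ is an admissible monomorphism with cokernel $J/K$ \cite[Proposition~2.12]{buhler}. Following it by the projection to $Y$ gives $p$. Hence $p$ is a weak equivalence if $J/K\in\W$, and the converse holds by the two out of three axiom. By thickness, $J/K\in\W$ if and only if $K\in\W$.
\end{proof}

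Part (2) of the next proposition is a case of Quillen's description of the homotopy category~\cite[Theorem~1.2.10]{hovey-book}. The usual argument for local objects proves it directly.

\begin{proposition}\label{prop-maps}
Let $A\in\A$ and $F\in\F$.
\begin{enumerate}
\item The functor $[-,F]$ takes weak equivalences to bijections.
\item The functor $\gamma$ factors through $\st{\A}$, and $\gamma\colon[A,F]\to(\A/\W)(A,F)$ is bijective.
\item The functor $\gamma\colon\st{\F}\to\A/\W$ is an equivalence with quasi-inverse $E$. Moreover, $\gamma A\cong0$ if and only if $A\in\W$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), an admissible epimorphism with injective kernel splits, so it is invertible in $\st{\A}$. It remains to treat $i\colon A\mono B$ with cokernel $W\in\W$. Every map $A\to F$ extends along $i$, as $\Ext^1(W,F)=0$. Suppose $g\colon B\to F$ satisfies $gi=ba$, where $a\colon A\to J$ and $J$ is injective. Write $a=a'i$. Then $g-ba'$ factors through $W$, so $g\sim0$ by Lemma~\ref{lemma-frobenius}.

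For (2), suppose $f,g\colon A\to B$ satisfy $g-f=ba$, again with $a\colon A\to J$ and $J$ injective. The maps $\binom{1}{0}$ and $\binom{1}{a}$ are sections of the projection $A\oplus J\to A$, which is a weak equivalence, so $\gamma$ identifies them. Composing with $(f\ \ b)$ gives $\gamma(f)=\gamma(g)$.

By (1), $[-,F]$ descends to a contravariant functor on $\A/\W$. Under it $\gamma(g)$ sends $[1_F]$ to $[g]$, for any $g\colon A\to F$. So $\gamma$ is injective on $[A,F]$. Also, if $s\colon A\to A'$ is a weak equivalence, then $g\sim hs$ for some $h$ by (1), and so $\gamma(g)\gamma(s)^{-1}=\gamma(h)$. By induction on length, every zigzag ending at $F$ is therefore the image of a single map.

For (3), $\gamma$ is fully faithful on $\st{\F}$ by (2), and $\gamma(e)\colon A\to EA$ is an isomorphism. This gives the equivalence. It follows that $\gamma A\cong0$ exactly when $EA$ is injective, that is, when $EA\in\W$. By thickness this means $A\in\W$.
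\end{proof}

In particular $\A/\W$ has small Hom sets. As in~\cite[Section~3.1]{G-exact}, its exact triangles are those corresponding to the exact triangles of $\st{\F}$ under this equivalence.

\subsection{The recollement from three cotorsion pairs}

We can now prove~\cite[Theorem~3.4]{G-exact}.

\begin{theorem}[Gillespie's Injective Recollement Theorem]\label{them-main}
Let $\M_i=(\W_i,\F_i)$, for $i=1,2,3$, be injective cotorsion pairs in a WIC exact category $\A$ with enough injectives, and let $\F_2,\F_3\subseteq\F_1$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\W_3\cap\F_1=\F_2$.
\item[(b)] $\W_2\cap\W_3=\W_1$ and $\F_2\subseteq\W_3$.
\end{enumerate}
When they hold, so do the following statements.
\begin{enumerate}
\item The inclusion $I$ and the functor $Q$ induced by $\gamma\colon\A\to\A/\W_3$ form a recollement, with left adjoints drawn above and right adjoints below:
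\[
\begin{tikzcd}[column sep=6em]
\st{\F_2}\arrow[r,"I"]
&\st{\F_1}\arrow[l,bend right=35,"E_2"']\arrow[l,bend left=35,"C_3"]\arrow[r,"Q"]
&\A/\W_3.\arrow[l,bend right=35,"{\lambda=C_2E_1}"']\arrow[l,bend left=35,"{\rho=E_3}"]
\end{tikzcd}
\]
\item The essential images of $\lambda$ and $\rho$ are $\st{(\W_2\cap\F_1)}$ and $\st{\F_3}$. The functors $\lambda Q$ and $\rho Q$ restrict to quasi-inverse equivalences between them.
\item The identity functors $\M_1/\M_2\to\M_3$ and $\M_1/\M_3\to\M_2$ are left Quillen equivalences.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The two conditions} (compare~\cite[Section~3]{G-mock}). Taking orthogonals gives $\W_1\subseteq\W_2\cap\W_3$. Assume (a) and let $A\in\W_2\cap\W_3$. Then $E_1A$ lies in $\W_2\cap\W_3\cap\F_1=\W_2\cap\F_2\subseteq\W_1$, so $A\in\W_1$. Conversely, assume (b) and let $X\in\W_3\cap\F_1$. The cokernel of $X\mono E_2X$ lies in $\W_2\cap\W_3=\W_1$, so this map splits and $X\in\F_2$. The other inclusions are immediate.

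Now assume (a), and put $\D=\A/\W_3$. Let $k\in\{2,3\}$. By Lemma~\ref{lemma-frobenius}, $\st{\F_k}$ is a triangulated subcategory of $\st{\F_1}$, and $[L,-]$ vanishes on it for $L\in\W_k\cap\F_1$. For such $L$ and a map $u$ in $\st{\F_1}$, the long exact sequence of a triangle therefore shows that
\begin{equation}\label{eq-cone}\tag{$*$}
[L,u]\text{ is bijective whenever $u$ has a cone in }\F_k.
\end{equation}

\emph{The right adjoint of $Q$.} For $X\in\F_1$ and $A\in\A$, Proposition~\ref{prop-maps} gives
\[
\D(X,A)\cong\D(X,E_3A)\cong[X,E_3A].
\]
So $\rho=E_3$ is right adjoint to $Q$. It is the equivalence $\D\to\st{\F_3}$ followed by the inclusion, so it is fully faithful and exact. Hence $Q$ is exact. By Proposition~\ref{prop-maps}(3), the kernel of $Q$ is $\W_3\cap\F_1=\F_2$.

\emph{The left adjoint of $Q$.} Let $L\in\W_2\cap\F_1$ and $X\in\F_1$. The exact functor $Q$ inverts $e\colon X\to E_3X$, so the cone of $e$ is in $\F_2$. Consider the commutative square
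\begin{equation}\label{eq-square}\tag{$**$}
\begin{tikzcd}
{[L,X]}\arrow[r,"e_*"]\arrow[d,"Q"']&{[L,E_3X]}\arrow[d,"Q"]\\
\D(L,X)\arrow[r,"\cong"]&\D(L,E_3X).
\end{tikzcd}
\end{equation}
The top map is bijective by~\eqref{eq-cone} and the right map by Proposition~\ref{prop-maps}(2). So the left map is bijective.

For any $A\in\A$, the object $\lambda A=C_2E_1A$ lies in $\W_2\cap\F_1$, since $\F_1$ is closed under extensions. In
\[
A\overset{e}{\mono}E_1A\overset{c}{\twoheadleftarrow}C_2E_1A,
\]
the cokernel of $e$ is in $\W_1\subseteq\W_3$ and the kernel of $c$ is in $\F_2\subseteq\W_3$. By Lemma~\ref{lemma-epi} we get an isomorphism $\gamma(c)^{-1}\gamma(e)\colon A\to\lambda A$ in $\D$. Thus
\[
[\lambda A,X]\cong\D(\lambda A,X)\cong\D(A,X),
\]
naturally in $X$. So $\lambda$ is left adjoint to $Q$. Its unit is invertible, so it is fully faithful.

\emph{The adjoints of $I$.} Let $X\in\F_1$ and $Y\in\F_2=\W_3\cap\F_1$. Then $C_3X$ also lies in $\W_3\cap\F_1=\F_2$. The map $c\colon C_3X\epi X$ has kernel $K\in\F_3$, and so has cone $\Sigma K\in\F_3$. Proposition~\ref{prop-maps}(1) and~\eqref{eq-cone} give, respectively, the adjunctions
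\[
e^*\colon[E_2X,Y]\cong[X,Y],\qquad c_*\colon[Y,C_3X]\cong[Y,X].
\]

In all four adjunctions the unit or counit is made from the maps $e$ and $c$. Extensions along $e$ and lifts along $c$ commute with these maps, so the adjoints act on morphisms as prescribed in Section~\ref{sec-preliminaries}. This proves (1). We have also shown that $Q$ restricts to equivalences $\st{(\W_2\cap\F_1)}\to\D$ and $\st{\F_3}\to\D$, with quasi-inverses $\lambda$ and $\rho$. This proves (2).

\emph{The Quillen equivalences.} Let $\{k,l\}=\{2,3\}$. The identity $\M_1/\M_k\to\M_l$ is left Quillen because $\W_1\subseteq\W_l$. Take $f\colon A\to Y$ with $A\in\W_k$ and $Y\in\F_l$. Factor it in $\M_1/\M_k$ as a trivial cofibration $A\mono B$ followed by a fibration $p\colon B\epi Y$, and let $K\in\F_1$ be the kernel of $p$. In either model structure, $f$ is a weak equivalence exactly when $p$ is. In $\M_1/\M_k$ this means $K\in\F_k$, and in $\M_l$ it means $K\in\W_l$ by Lemma~\ref{lemma-epi}.

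For $k=2$ these conditions agree by (a). For $k=3$, both $B$ and $Y$ lie in $\W_3$, so $K\in\W_3\cap\F_1=\F_2$. Then each of the conditions $K\in\F_3$ and $K\in\W_2$ says that $K$ is injective. This proves (3).
\end{proof}

Applying Theorem~\ref{them-main} to the opposite category exchanges $E$ with $C$ and left with right, and gives~\cite[Theorem~3.5]{G-exact}. Projective cotorsion pairs and left localizations $\M_k\backslash\M_1$ are defined dually, and $\sim$ now refers to factoring through a projective.

\begin{theorem}[Gillespie's Projective Recollement Theorem]
Let $\M_i=(\C_i,\W_i)$, for $i=1,2,3$, be projective cotorsion pairs in a WIC exact category $\A$ with enough projectives, and let $\C_2,\C_3\subseteq\C_1$. Then $\W_3\cap\C_1=\C_2$ if and only if $\W_2\cap\W_3=\W_1$ and $\C_2\subseteq\W_3$. In that case
\[
\st{\C_2}\xrightarrow{\ I\ }\st{\C_1}\xrightarrow{\ Q\ }\A/\W_3
\]
is a recollement with $E_3\dashv I\dashv C_2$ and $\lambda=C_3\dashv Q\dashv E_2C_1=\rho$. The essential images of $\lambda$ and $\rho$ are $\st{\C_3}$ and $\st{(\W_2\cap\C_1)}$, and $\lambda Q$ and $\rho Q$ restrict to quasi-inverse equivalences between them. The identity functors $\M_2\backslash\M_1\to\M_3$ and $\M_3\backslash\M_1\to\M_2$ are right Quillen equivalences.
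\end{theorem}

We close with two remarks on what the proof depends on.

\begin{remark}
Parts (1) and (2) of Theorem~\ref{them-main} use only the ``if'' half of Lemma~\ref{lemma-epi}, which comes straight from Definition~\ref{def-injective pair}. So they use neither the model category axioms nor weak idempotent completeness, and they hold in any exact category with enough injectives.
\end{remark}

\begin{remark}
The model structure $\M_1/\M_k$ named in part (3) is constructed in~\cite[Section~1.4]{becker} for abelian categories, and in~\cite{G-triple} for WIC exact categories. Here is a short form of Becker's construction. We need a thick class $\V$ with $\V\cap\F_1=\F_k$ and $\W_k\cap\V=\W_1$. Put $\V=\{A\mid E_1A\in\F_k\}$.

The class $\F_k$ is closed under retracts in $\st{\A}$, because such a retract of $F$ is a retract in $\A$ of $F\oplus J$ for some injective $J$. By Proposition~\ref{prop-maps}(3), $\V$ is therefore independent of the choice of $E_1A$ and closed under retracts. Choosing $E_1A=A$ for $A\in\F_1$ gives $\V\cap\F_1=\F_k$. Next, $A\in\W_k\cap\V$ if and only if $E_1A\in\W_k\cap\F_k=\W_1\cap\F_1$, and this means $A\in\W_1$.

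Finally, let $A\mono B\epi D$ be exact. Push it out along $A\mono E_1A$ to get $E_1A\mono P\epi D$. The cokernel $Z$ of $E_1A\mono P\mono E_1P$ is in $\F_1$ by Lemma~\ref{lemma-frobenius}. The induced map $D\mono Z$ has cokernel $E_1P/P\in\W_1$, and the cokernel of $B\mono E_1P$ is an extension of $E_1P/P$ by $E_1A/A$, so it too is in $\W_1$ (both by~\cite[Lemma~3.5]{buhler}). Thus the terms of $E_1A\mono E_1P\epi Z$ are choices of $E_1A$, $E_1B$ and $E_1D$. They form an exact triangle in $\st{\F_1}$, so if two lie in $\F_k$ then so does the third. Hence $\V$ is thick.
\end{remark}

\end{document}
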